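\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\as}{\qquad\text{a.s.}}

\begin{document}
\title[The logarithm law for ARMAX regulators]{The logarithm law for ARMAX
self-tuning regulators with unknown high frequency gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extended least squares regulator of a scalar ARMAX plant when the
high frequency gain is unknown and its estimate is used without modification.
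Under the classical positive real condition, we prove that the regret is almost
surely equivalent to $\kappa\sigma^2\log n$, with an explicit constant $\kappa$.
The gain estimate converges, but in general to a wrong value. Its limit is a
deterministic multiple of the true gain, determined by a Lyapunov equation. The
controller coefficients are nevertheless consistent and asymptotically normal at
rate $\sqrt n$. For any stable noise polynomial, and also for the plain least
squares regulator of \AA str\"om and Wittenmark, we show that this is the only
way in which the regret can be logarithmic.
\end{abstract}

\maketitle

\section{Introduction}

We consider the scalar ARMAX plant
\begin{equation}\label{MODEL}
A(R)X_{n+1}=B(R)U_n+C(R)\veps_{n+1},\qquad n\ge0,
\end{equation}
with output $X_n$, input $U_n$ and noise $\veps_n$. Here $R$ is the backward shift and
\begin{gather*}
A(z)=1-a_1z-\cdots-a_pz^p,\qquad B(z)=b_0+b_1z+\cdots+b_qz^q,\\
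C(z)=1+c_1z+\cdots+c_rz^r.
\end{gather*}
All coefficients are unknown, including the size and the sign of the high
frequency gain $b_0$. We suppose that $l=\max(p,r)\ge1$ and that the plant starts
at rest. The noise is a martingale difference sequence for a filtration $(\cF_n)$,
with constant conditional variance $\sigma^2>0$. Its conditional laws have no
atoms, and $\mathbb E[\exp(a|\veps_{n+1}|)\,|\,\cF_n]$ is bounded by a constant for
some $a>0$. Gaussian white noise is an example.

The aim is to regulate $X_n$ around zero. If the coefficients were known, one
could achieve $X_n=\veps_n$. The cost of learning is therefore the regret
\begin{equation*}
\cR_n=\sum_{k=0}^{n-1}\pi_k^2,\qquad \pi_k=X_{k+1}-\veps_{k+1}.
\end{equation*}

The self-tuning regulator goes back to \AA str\"om and Wittenmark \cite{AW}. Ljung
\cite{Ljung} analysed it by averaging, assuming bounded signals, and found the
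positive real condition on $1/C-1/2$. Guo and Chen \cite{GC} proved stability and
optimality of the extended least squares (ELS) version, with a modified estimate
of $b_0$ when $b_0$ is unknown.

Exact asymptotics for these regulators have been obtained in white noise. For a
known gain, Guo \cite{Guo} proved the logarithm law, and Bercu \cite{Bercu} and
Bercu and Vazquez \cite{BV} obtained central limit theorems (CLT). The paper
\cite{BV} closes by asking for the same analysis with an unknown gain and for ARMAX
models. Liu \cite{Liu} recently treated the unknown gain for scalar plants with
$C=1$. In that case the unmodified estimator is consistent and
$\cR_n\sim\delta\sigma^2\log n$, where $\delta$ is the number of controller
coefficients. For coloured noise, Lai and Ying \cite{LY} reach the rate
$\delta\sigma^2\log n$ with a different algorithm that uses probing.

We answer both parts of the question of \cite{BV} together, for scalar regulation.
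The answer differs from the white noise one. Writing $\wh b_n$ for the estimate of
$b_0$, we shall prove for the unmodified ELS regulator that
\begin{equation*}
\lim_{n\to\infty}\frac{\cR_n}{\log n}=\kappa\sigma^2,\qquad
\lim_{n\to\infty}\wh b_n=\lambda b_0\as
\end{equation*}
The constants $\kappa$ and $\lambda$ are explicit. We have $\kappa>\delta$ as soon
as the noise is coloured, and in general $\lambda\ne1$.

Convergence to a \emph{random} multiple of the true parameter is known for the
stochastic gradient algorithm \cite{BKW} and, for almost every plant in Gaussian
white noise, for least squares \cite{Kumar}. Here the multiple is deterministic. It
is the equilibrium of a slow motion on the time scale $\log\log n$, driven by the
fluctuations of the controller on the time scale $\log n$.

Several ingredients of the proof come from earlier work. The basic ELS estimate is
that of Lai and Wei \cite{LW}, and the averaged drift is Ljung's. The separation of
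time scales is in the spirit of Borkar \cite{Borkar}. Coordinates isolating the
scale of the parameter, least squares energy identities, and the study of the times
at which $\wh b_n$ is inaccurate are used for white noise in \cite{Liu}; see also
\cite{Guo}. The proof in \cite{Liu} shows that $\wh b_n$ is consistent, which is
false here. Instead, we find long time windows on which an empirical covariance
solves a Lyapunov equation. Its positivity forces $\wh b_n$ into a stable region,
which $\wh b_n$ then never leaves.

Section 2 defines $\lambda$ and $\kappa$, and Section 3 describes the algorithms.
Section 4 contains the results, Section 5 an example and Section 6 a conclusion.
The proofs are in the Appendices.

\section{The gain factor}

Our standing stability assumption is
\begin{equation*}
B(z)C(z)\ne0\quad\text{for all }|z|\le1. \tag{$\mathrm A_1$}
\end{equation*}
Put $\delta=l+q$ and $D(z)=(C(z)-A(z))/z$. The minimum variance control is
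$U_n=-\vartheta^t\Psi_n$, where
\begin{align*}
\Psi_n&=(X_n,\ldots,X_{n-l+1},U_{n-1},\ldots,U_{n-q})^t,\\
\vartheta&=b_0^{-1}(a_1+c_1,\ldots,a_l+c_l,b_1,\ldots,b_q)^t,
\end{align*}
and missing coefficients are zero. Under this control, $\Psi_n=W(R)\veps_n$ with
\begin{equation*}
W(z)=\Bigl(1,z,\ldots,z^{l-1},-z\frac{D(z)}{B(z)},\ldots,-z^q\frac{D(z)}{B(z)}\Bigr)^t.
\end{equation*}
Let $\langle\cdot\rangle$ be the mean over the unit circle, and let
$\Lambda=\langle WW^*\rangle$. We assume that
\begin{equation*}
\det(\Lambda)\ne0. \tag{$\mathrm A_2$}
\end{equation*}

\begin{rem}
Assumption $(\mathrm A_2)$ holds if $q=0$. It also holds if $B$ and $D$ are coprime
and either $\deg B=q$ or $\deg D=l-1$, since the components of $W$ are then
linearly independent. For $C=1$ and $b_0=1$, $\Lambda$ is the limiting matrix of
\cite{BV}, which is invertible under their strong controllability condition.
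\end{rem}

The colour of the noise enters through the real matrices
\begin{equation*}
M=\Lambda^{-1/2}\bigl\langle W(W/C)^*\bigr\rangle\Lambda^{-1/2},\qquad
N=\Lambda^{-1/2}\bigl\langle (W/C)(W/C)^*\bigr\rangle\Lambda^{-1/2}.
\end{equation*}
For real $\gamma\ne0$, let $F_\gamma=M/\gamma-I/2$. Denote by $\cI$ the set of
$\gamma$ such that all eigenvalues of $F_\gamma$ have positive real part. For
$\gamma\in\cI$, let $Y(\gamma)$ be the unique solution of
\begin{equation}\label{LYAP}
F_\gamma Y+YF_\gamma^t=I.
\end{equation}

\begin{defi}
When $\cI$ is not empty, the gain factor is the solution $\lambda\in\cI$ of
$\tr Y(\lambda)=\delta$, and the regret constant is
$\kappa=\lambda^{-2}\tr(NY(\lambda))$.
\end{defi}

\begin{lem}\label{KEY}
Assume $(\mathrm A_1)$ and $(\mathrm A_2)$. If $\cI$ is not empty, it is an open
interval with an endpoint at $0$, on which $\tr Y(\gamma)$ increases strictly from
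$0$ to $\infty$ with $|\gamma|$. Hence $\lambda$ exists and is unique. Moreover
$\kappa\ge\delta$, with equality if and only if $C=1$. If $\operatorname{Re}C>0$ on
the unit circle, then $\cI$ is not empty and $\lambda>0$.
\end{lem}

\begin{proof}
See Appendix A.
\end{proof}

\section{Estimation and adaptive control}

We study two regulators. Both use the recursion
\begin{equation}\label{LS}
\wh\theta_{n+1}=\wh\theta_n+S_n^{-1}\Phi_n\bigl(X_{n+1}-\wh\theta_n^{\,t}\Phi_n\bigr),
\qquad S_n=S_{n-1}+\Phi_n\Phi_n^t,
\end{equation}
with deterministic initial values $\wh\theta_0$ and $S_{-1}>0$. The ELS regulator
estimates $\theta=(b_0,\ldots,b_q,a_1,\ldots,a_p,c_1,\ldots,c_r)^t$ from
\begin{equation*}
\Phi_n=(U_n,\ldots,U_{n-q},X_n,\ldots,X_{n-p+1},\wh\veps_n,\ldots,\wh\veps_{n-r+1})^t,
\end{equation*}
where $\wh\veps_{n+1}=X_{n+1}-\wh\theta_{n+1}^{\,t}\Phi_n$. The \AA str\"om--Wittenmark
(AW) regulator has no noise model. It estimates
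$\theta=(b_0,\ldots,b_q,a_1+c_1,\ldots,a_l+c_l)^t$ from
\begin{equation*}
\Phi_n=(U_n,\ldots,U_{n-q},X_n,\ldots,X_{n-l+1})^t.
\end{equation*}
In both cases $U_n$ is the solution of
\begin{equation}\label{CONTROL}
\wh\theta_n^{\,t}\Phi_n=0.
\end{equation}
No projection, excitation or safeguard is used.

The first entry of $\wh\theta_n$ is $\wh b_n$, and we take $\wh b_0\ne0$. Since
$\wh b_{n+1}-\wh b_n$ is an $\cF_n$-measurable multiple of $X_{n+1}$, whose
conditional law has no atoms, $\wh b_n$ almost surely never vanishes. Thus $U_n$ is
well defined. We build $\wh\vartheta_n$ from $\wh\theta_n$ as $\vartheta$ is built
from $\theta$, and we set $f_n=\Phi_n^tS_n^{-1}\Phi_n$.

The classical requirement for ELS is that $\operatorname{Re}(1/C)>1/2$ on the unit
circle. Equivalently,
\begin{equation*}
\max_{|z|=1}|1-C(z)|<1. \tag{$\mathrm A_3$}
\end{equation*}

\section{Main results}

We begin with the almost sure behaviour of the ELS regulator.

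\begin{thm}\label{THELS}
Assume $(\mathrm A_1)$, $(\mathrm A_2)$ and $(\mathrm A_3)$. For the ELS regulator,
\begin{equation}\label{RES1}
\lim_{n\to\infty}\frac1n\sum_{k=0}^n\Psi_k\Psi_k^t=\sigma^2\Lambda,\qquad
\lim_{n\to\infty}\frac{\cR_n}{\log n}=\kappa\sigma^2\as
\end{equation}
The estimate of the gain satisfies
\begin{equation}\label{RES2}
\lim_{n\to\infty}\wh b_n=\lambda b_0,\qquad
\lim_{n\to\infty}(S_n^{-1})_{11}\log n=\frac{\lambda^2b_0^2}{\delta\sigma^2}\as
\end{equation}
The estimate of the controller satisfies
\begin{equation}\label{RES3}
|\wh\vartheta_n-\vartheta|^2=\mathcal O\Bigl(\frac{\log\log n}{n}\Bigr)\as
\end{equation}
\end{thm}

\begin{rem}
In particular, the closed loop is stable and optimal. By \eqref{RES2}, when
$\lambda\ne1$ the usual least squares confidence interval for $b_0$ shrinks to a
wrong point. By Lemma \ref{KEY}, the rate $\delta\sigma^2\log n$ of \cite{LY} is
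attained only in white noise.
\end{rem}

The next result needs no positive real condition.

\begin{thm}\label{THRIG}
Assume $(\mathrm A_1)$ and $(\mathrm A_2)$, and consider either regulator. Almost
surely, either $\cR_n/\log n\to\infty$, or $\cI$ is not empty and
\eqref{RES1}--\eqref{RES3} hold.
\end{thm}

Logarithmic regret is therefore impossible unless the spectrum of $M$ lies strictly
on one side of the imaginary axis. For the AW regulator, put
\begin{equation*}
\varrho=1-\min_{t\ge0}\max_{|z|=1}|1-tC(z)|^2.
\end{equation*}
This number is positive exactly when $\operatorname{Re}C>0$ on the unit circle.

\begin{thm}\label{THAW}
Assume $(\mathrm A_1)$, $(\mathrm A_2)$ and $\operatorname{Re}C>0$ on the unit circle.
For the AW regulator, \eqref{RES1}--\eqref{RES3} hold almost surely on the event
$\{\limsup f_n<\varrho\}$.
\end{thm}

\begin{proof}
These three theorems are proved in Appendix B.
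\end{proof}

\begin{rem}
As $\sum|S_n^{-1}\Phi_n|^2\le\tr S_{-1}^{-1}$, the event of Theorem \ref{THAW}
contains every path with bounded signals. Under a boundedness hypothesis like
Ljung's, estimating the gain thus removes the $1/2$ from his condition. The theorem
is conditional, and we do not prove that this event has probability one.
\end{rem}

\begin{thm}\label{THCLT}
Under the assumptions of Theorem \ref{THELS},
\begin{equation*}
\sqrt n\,(\wh\vartheta_n-\vartheta)\overset{\mathcal L}{\longrightarrow}
\mathcal N\Bigl(0,\frac{1}{\lambda^2b_0^2}\,\Lambda^{-1/2}Y(\lambda)\Lambda^{-1/2}\Bigr).
\end{equation*}
\end{thm}

\begin{proof}
See Appendix C.
\end{proof}

For $C=1$ we have $M=N=I$, $\lambda=1$, $Y(\lambda)=I$ and $\kappa=\delta$, in
agreement with \cite{BV} and \cite{Liu}.

\section{An explicit example}

Let $|c|<1$ and
\begin{equation*}
X_{n+1}=a_1X_n+a_2X_{n-1}+b_0U_n+\veps_{n+1}+c\,\veps_n.
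\end{equation*}
All three assumptions hold, with $\delta=2$, $\Lambda=I$ and
\begin{equation*}
M=\begin{pmatrix}1&0\\-c&1\end{pmatrix},\qquad
N=\frac1{1-c^2}\begin{pmatrix}1&-c\\-c&1\end{pmatrix}.
\end{equation*}
Here $\cI=(0,2)$. With $h=2-\gamma$, the solution of \eqref{LYAP} is
\begin{equation*}
Y(\gamma)=\gamma\begin{pmatrix}h^{-1}&ch^{-2}\\ch^{-2}&h^{-1}+2c^2h^{-3}\end{pmatrix}.
\end{equation*}
It follows that
\begin{equation*}
c^2\lambda=2(1-\lambda)(2-\lambda)^2,\qquad
\kappa=\frac{2(2\lambda-1)}{(1-c^2)\lambda^2}.
\end{equation*}
So $\lambda<1$ whenever $c\ne0$. For $c^2=18/25$, the estimate $\wh b_n$ converges
almost surely to $4b_0/5$. In that case $\kappa=375/56\approx6.7$, against
$\kappa=2$ in white noise.

\section{Conclusion}

We have obtained the limiting covariance, the logarithm law and the CLT for the
unmodified ELS regulator with unknown gain. The algorithm does not learn the gain.
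It adjusts $\wh b_n$ until the fluctuations of the controller satisfy the balance
$\tr Y=\delta$.

Our results concern scalar plants with unit delay and zero reference. The
multidimensional part of the question of \cite{BV} is not treated, since the slow
motion then takes place in a space of matrices and the monotonicity of Lemma
\ref{KEY} is lost. It also remains to decide whether Theorem \ref{THAW} holds
unconditionally.

\appendix
\section{}

\textit{Proof of Lemma \ref{KEY}.} If $\cI$ is not empty, the real parts of the
eigenvalues of $M$ all have the same sign. Replacing $(M,\gamma)$ by
$(-M,-\gamma)$ if needed, we may suppose that their minimum $\mu$ is positive. Then
$\cI=(0,2\mu)$ and
\begin{equation*}
Y(\gamma)=\gamma\int_0^\infty e^{\gamma t}e^{-Mt}e^{-M^tt}\,dt>0.
\end{equation*}
Its trace is strictly increasing, tends to $0$ with $\gamma$, and is at least
$\gamma/(2\mu-\gamma)$. This gives the first claim.

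Taking traces in \eqref{LYAP} gives $\tr(MY(\lambda))=\lambda\delta$. Consequently,
\begin{equation*}
\lambda^2(\kappa-\delta)=\bigl\langle|C^{-1}-\lambda|^2\,
W^*\Lambda^{-1/2}Y(\lambda)\Lambda^{-1/2}W\bigr\rangle\ge0.
\end{equation*}
Equality forces $C$ to be constant, that is $C=1$. Finally, if
$\operatorname{Re}C>0$, then $M+M^t>0$, so the eigenvalues of $M$ have positive real
parts. \qed

\section{}

By rescaling, we take $\sigma=1$. We argue on a fixed path outside a null set.
Implied constants may depend on the path but not on time. We write $x_k\prec y_k$
if $|x_k|\lesssim k^\epsilon y_k$ for every $\epsilon>0$. A quantity is called
\emph{polylog} if it is bounded by a power of $\log k$.

\subsection{Notation and martingale estimates}
Let $Z_n=\theta^t\Phi_n$. Put $\nu_n=X_n-\wh\veps_n=f_{n-1}X_n$ for ELS, and
$\nu_n=0$ for AW. In both cases \eqref{MODEL} gives
\begin{equation}\label{FILT}
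C(R)\pi_n=Z_n+(C(R)-1)\nu_{n+1}.
\end{equation}
Let $\psi_n=\Lambda^{-1/2}\Psi_n$, where for ELS the first $r$ outputs in $\Psi_n$
are replaced by the residuals $\wh\veps$. Let
$\Upsilon_n=(\nu_n,\ldots,\nu_{n-\min(p,r)+1})^t$ for ELS. For AW this block is absent.

The vector $(Z_n,\psi_n,\Upsilon_n)$ is an invertible linear image of $\Phi_n$. We
use these coordinates from now on and keep the names $\Phi_n$, $S_n$, $\wh\theta_n$.
Then $\theta=(1,0,0)$ and $\wh\theta_n=(G_n,H_n,\Theta_n)$, with
\begin{equation}\label{COORD}
G_n=\frac{\wh b_n}{b_0},\qquad
\frac{H_n}{G_n}=b_0\Lambda^{1/2}(\wh\vartheta_n-\vartheta).
\end{equation}
The control equation \eqref{CONTROL} becomes
\begin{equation}\label{CE}
G_nZ_n+H_n^t\psi_n+\Theta_n^t\Upsilon_n=0.
\end{equation}
For real $t$, let $V_n(t)=(\wh\theta_n-t\theta)^tS_{n-1}(\wh\theta_n-t\theta)$. By
\eqref{LS} and \eqref{CONTROL},
\begin{equation}\label{ENERGY}
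V_{n+1}(t)=V_n(t)+(X_{n+1}-tZ_n)^2-(1-f_n)X_{n+1}^2.
\end{equation}
Put $g_n=\Phi_n^tS_{n-1}^{-1}\Phi_n$. Recall that
$f_n\le\log(1+g_n)=\log(\det S_n/\det S_{n-1})$.

Let $\omega_n=\Lambda^{-1/2}W(R)\veps_n$ and $\bar\omega_n=C^{-1}(R)\omega_n$. The
difference $\psi_n-\omega_n$ is the output of a stable filter with input
$(\pi_{n-1},\nu_n)$. The sequences $\veps_k$, $\omega_k$ and $\bar\omega_k$ are
$\mathcal O(\log k)$. Burkholder's inequality, applied to each pair of lags, and the
Borel--Cantelli lemma give
\begin{equation}\label{LLN}
\sum_{j<k}(\omega_j\omega_j^t-I),\quad
\sum_{j<k}(\omega_j\bar\omega_j^t-M),\quad
\sum_{j<k}(\bar\omega_j\bar\omega_j^t-N)\ \prec\ \sqrt k.
\end{equation}
By the law of the iterated logarithm for martingales \cite{Stout},
\begin{equation}\label{LIL}
m_k=\frac1{\sqrt k}\sum_{j<k}\omega_j\veps_{j+1}=\mathcal O\bigl(\sqrt{\log\log k}\bigr).
\end{equation}
We also use two standard strong laws \cite{Duflo}. For adapted $(v_k)$, one has
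$\sum v_k\veps_{k+1}=\mathcal O(1)+o(\sum v_k^2)$. Moreover,
$\sum f_k\veps_{k+1}^2\lesssim1+\sum f_k$. Our windows will be chosen with
hindsight, so we need a uniform estimate as well.

\begin{lem}\label{MART}
Let $(v_k)$ be adapted, and let $e_k$ be either $\veps_k$ or $\veps_k^2-1$. For each
$\epsilon>0$, almost surely, for all large integers $L$ and all $j\le k$ with
$\sum_{i\le k}v_i^2\le L$,
\begin{equation*}
\Bigl|\sum_{i=j}^kv_ie_{i+1}\Bigr|\le L^\epsilon\Bigl(\frac1L+\sum_{i=j}^kv_i^2\Bigr)^{1/2}.
\end{equation*}
\end{lem}

\begin{proof}
Put $\zeta_k=\sum_{i\le k}v_i^2$. Let $a<b$ be multiples of $1/L$ in $[0,L]$, and
keep only the indices $i$ with $a\le\zeta_{i-1}$ and $\zeta_i\le b$. This selection
is predictable. By the inequalities of Burkholder and Jensen, the maximum of the
selected partial sums has, for each $h$, an $L^h$ norm of order $\sqrt{b-a}$.

There are $\mathcal O(L^4)$ pairs $(a,b)$. Taking $h$ large, the Borel--Cantelli
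lemma bounds all these maxima by $L^{\epsilon/2}\sqrt{b-a}$ for large $L$. The sum in
the statement is a difference of two selected partial sums, for a pair with
$b-a\le2/L+\sum_{i=j}^kv_i^2$.
\end{proof}

\subsection{Tame times}
Let $\cT_k=\sum_{j<k}(Z_j^2+\pi_j^2+\nu_{j+1}^2)$. Fix an integer $\tau\ge3$, and
call $k$ \emph{tame} if $\cT_k\le(\log k)^\tau$. Define
\begin{equation*}
w_k=\frac1{\sqrt k}\sum_{j<k}\psi_jZ_j,\qquad
y_k=\frac1{\sqrt k}\sum_{j<k}\psi_jX_{j+1},\qquad \bar y_k=y_k-m_k,
\end{equation*}
as well as $J_k=1/(S_{k-1}^{-1})_{11}$ and $Q_k=J_kG_k$.

Let $k$ be large and tame. Then $\sum_{j\le k}|\psi_j-\omega_j|^2$ is polylog. By
\eqref{LLN} and Lemma \ref{MART},
\begin{equation}\label{TAME1}
\sum_{j<k}\psi_j\psi_j^t-kI\prec\sqrt k,\qquad
\bar y_k-\frac1{\sqrt k}\sum_{j<k}\psi_j\pi_j\prec\frac1{\sqrt k}.
\end{equation}
The Cauchy--Schwarz inequality and \eqref{LIL} show that $w_k$ and $y_k$ are
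polylog.

For a vector $a=(a_1,a_2,a_3)$, \eqref{TAME1} and the triangle inequality give
\begin{equation*}
k|a_2|^2\lesssim a^tS_{k-1}a+\cT_k|a|^2\lesssim(1+\cT_k)\,a^tS_{k-1}a.
\end{equation*}
By \eqref{ENERGY}, $V_k(0)=V_0(0)+\sum_{j<k}f_jX_{j+1}^2$, which is polylog. Hence
$\wh\theta_k$ and $\sqrt kH_k$ are polylog, and
\begin{equation}\label{TAME2}
g_k\prec Z_k^2+|\Upsilon_k|^2+1/k.
\end{equation}

Next, $\sum_{j\le k}|\nu_j|\le\sum_{j<k}f_j|X_{j+1}|$ is polylog. So is the block
$S_{k-1}^{\psi\Upsilon}$ of $S_{k-1}$. Consider the normal equation
\begin{equation*}
S_{k-1}\wh\theta_k=\beta_k,\qquad \beta_k=S_{-1}\wh\theta_0+\sum_{j<k}\Phi_jX_{j+1}.
\end{equation*}
Its $\psi$-row gives
\begin{equation}\label{TAME3}
\sqrt kH_k-y_k+G_kw_k\prec k^{-1/2}.
\end{equation}
Eliminating $H_k$ and $\Theta_k$ gives, up to errors $\prec k^{-1/2}$,
\begin{equation}\label{SCHUR}
\begin{aligned}
J_k&=S^{ZZ}-|w_k|^2-S^{Z\Upsilon}(S^{\Upsilon\Upsilon})^{-1}S^{\Upsilon Z},\\
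Q_k&=\beta_k^Z-w_k^ty_k-S^{Z\Upsilon}(S^{\Upsilon\Upsilon})^{-1}\beta_k^\Upsilon,
\end{aligned}
\end{equation}
where the blocks are those of $S_{k-1}$.

We use the logarithmic time $s=\log k$ and extend sequences as step functions of
$s$. On an interval $[\log j,\log k]$, we write $\int x$ for $\sum_{i=j}^{k-1}x_i/i$
and $[x]$ for $x_k-x_j$.

On a stretch of tame times, $w$ and $y$ vary by $\prec k^{-1/6}$ on each block
$[k,k+k^{2/3}]$. This follows from the Cauchy--Schwarz inequality and Lemma
\ref{MART}. Let $x_k\prec1$ be any sequence with the same oscillation bound, and let
$\chi_k$ be one of the summands in \eqref{LLN}. Freezing $x$ on each block yields the
\emph{averaging estimate}
\begin{equation}\label{AVER}
\sum_{i=j}^{k}x_i\chi_i\prec k^{5/6},\qquad\text{hence}\qquad
\sum_{i=j}^k\frac{x_i\chi_i}{i}\prec j^{-1/6}.
\end{equation}

Now let $\gamma$ be a polylog number and put $u=y-\gamma w$. Then
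\begin{equation*}
\sqrt{i+1}\,u_{i+1}=\sqrt i\,u_i+\psi_i(X_{i+1}-\gamma Z_i).
\end{equation*}
We take the outer square and sum over a tame stretch with $k\le j^2$. By
\eqref{TAME1} and Lemma \ref{MART}, applied on dyadic pieces, the terms
$\psi_i\psi_i^t(X_{i+1}-\gamma Z_i)^2/(i+1)$ add up to $\int I+o(1)$. Thus
\begin{equation}\label{ITO}
[uu^t]=\int(I-uu^t)+\sum_{i=j}^{k-1}\frac{u_i\psi_i^t+\psi_iu_i^t}{\sqrt i}
(\pi_i-\gamma Z_i)+\mathcal M+o(1).
\end{equation}
Here $\mathcal M$ is the same sum with $\veps_{i+1}$ in place of $\pi_i-\gamma Z_i$.
Apply Lemma \ref{MART} to the entries of $y_i\psi_i^t/\sqrt i$ and
$w_i\psi_i^t/\sqrt i$ separately, with $L$ a large power of $\log k$. Together with
\eqref{AVER}, it gives, uniformly in $\gamma$ and for every $\epsilon>0$,
\begin{equation}\label{ITOM}
|\mathcal M|\lesssim(\log k)^\epsilon\Bigl(1+\int\bigl(|y|^2+|\gamma w|^2\bigr)\Bigr)^{1/2}.
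\end{equation}

\subsection{Regular intervals}
Call $[s_1,s_2]$ \emph{regular} if every $k$ with $s_1-1\le\log k\le s_2$ is tame and
satisfies $|G_k|\ge1/\log k$. At such times, \eqref{CE} and \eqref{TAME2} give
\begin{equation*}
Z_k\prec k^{-1/2}+|\Upsilon_k|,\qquad \nu_{k+1}\prec k^{-1}+|\Upsilon_k|^2.
\end{equation*}
By tameness, some $k$ with $\log k\in[s_1-1,s_1-1/2]$ has $|\Upsilon_k|\le k^{-1/3}$.
The second bound preserves this inequality, and after boundedly many steps it
improves it to $\Upsilon_k\prec1/k$. The filters are stable. So, on a regular
interval with $s_1$ large,
\begin{equation}\label{SMALL}
f_k,\ \nu_k\prec k^{-1},\qquad Z_k,\ \pi_k,\ \psi_k-\omega_k\prec k^{-1/2}.
\end{equation}

We have $G_{k+1}-G_k=v_kX_{k+1}$, where $v_k=(S_k^{-1}\Phi_k)_1$ satisfies
$v_k^2\lesssim f_k$. By Lemma \ref{MART}, $G$ varies by $\prec k^{-1/6}$ on each
block. The same is therefore true of
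\begin{equation*}
K_k=w_k-y_k/G_k.
\end{equation*}
From \eqref{CE}, \eqref{TAME3} and \eqref{FILT},
\begin{equation*}
\sqrt k\,Z_k-K_k^t\omega_k\prec k^{-1/6},\qquad
\sqrt k\,\pi_k-K_k^t\bar\omega_k\prec k^{-1/6}.
\end{equation*}
Insert these relations in the sums defining $w$ and $\bar y$, and apply
\eqref{AVER}. Up to errors $\mathcal O(e^{-s/7})$ in their values and in the
right-hand sides, $w$ and $\bar y$ solve the differential equations
\begin{equation}\label{ODE}
\frac{dw}{ds}=-\frac w2+K,\qquad \frac{d\bar y}{ds}=-\frac{\bar y}2+MK.
\end{equation}

By \eqref{SMALL} and Lemma \ref{MART}, the terms of \eqref{SCHUR} that involve
$\Upsilon$ vary by $o(1)$ on a regular interval. Using \eqref{AVER} again, we get, up
to $o(1)$,
\begin{equation}\label{SLOW}
\begin{gathered}
{}[J]=\int|K|^2-[|w|^2],\qquad [\cR]=\int K^tNK,\qquad[\cT]=[\cR]+\int|K|^2,\\
[Q]=\int K^tMK-[w^ty]+\sum_iZ_i\veps_{i+1}.
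\end{gathered}
\end{equation}

\begin{lem}\label{WINDOW}
Let $[s,s+T]$ be regular, with $s^{1/8}\le T\le s$, and let $|\gamma|\gtrsim1$.
Suppose that $|G-\gamma|\le s^{-1/10}$ on this interval. Suppose also that
$|y|^2+|\gamma w|^2$ is at most $s^{1/20}$ at both ends and on average. Put
$\bar Y=T^{-1}\int uu^t$. Then, as $s\to\infty$,
\begin{equation}\label{EMP}
F_\gamma\bar Y+\bar YF_\gamma^t=I+o(1).
\end{equation}
Moreover, up to errors $o(T)$,
\begin{equation}\label{INCR}
[J]=\frac T{\gamma^2}\tr\bar Y,\qquad[\cR]=\frac T{\gamma^2}\tr(N\bar Y),\qquad
[Q]-\gamma[J]=\frac T{2\gamma}(\delta-\tr\bar Y).
\end{equation}
\end{lem}

\begin{proof}
We have the identity
\begin{equation}\label{KU}
\gamma K=-u+(1-\gamma/G)y.
\end{equation}
Since $1-\gamma/G=\mathcal O(s^{-1/10})$, we may replace $K$ by $-u/\gamma$ in all
quadratic integrals, at a cost $o(T)$.

By \eqref{AVER}, the sum in \eqref{ITO} equals $\int(M-\gamma I)Ku^t$ plus its
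transpose, up to $o(1)$. The boundary term is $o(T)$, and so is $\mathcal M$ by
\eqref{ITOM}. Dividing \eqref{ITO} by $T$ gives \eqref{EMP}.

The martingale in \eqref{SLOW} is $o(T)$ by Lemma \ref{MART}. The trace of
\eqref{EMP} reads $2\tr(M\bar Y)/\gamma=\delta+\tr\bar Y+o(1)$. Hence \eqref{INCR}
follows from \eqref{SLOW}.
\end{proof}

\subsection{Entering the stable region}
Let $\mathcal E$ be the event that, for some $\tau\ge3$ and along infinitely many $n$,
\begin{equation}\label{EVENT}
\cT_n\le(\log n)^{\tau-1},\qquad
\sum_{k<n}(1-f_k)(Z_k^2+\pi_k^2)+\max_{k\le n}|\wh\theta_k|^2\lesssim\log n.
\end{equation}
Given a compact set $\cK\subset\cI$, call a time $s$ \emph{good} if $[s,s]$ is
regular and, at time $s$,
\begin{equation*}
G\in\cK,\qquad J\ge s^{1/4},\qquad|w|+|y|\le s^{1/100},\qquad\cT\le s^\tau/2.
\end{equation*}

\begin{lem}\label{ENTER}
Almost surely on $\mathcal E$, the set $\cI$ is not empty, and for some compact
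$\cK\subset\cI$ there are arbitrarily large good times.
\end{lem}

\begin{proof}
Take a large $n$ satisfying \eqref{EVENT}. Put $\ell=\log n$ and $T=\ell^{1/3}$.
Every $k\in[\sqrt n,n]$ has $\cT_k\le(\log k)^\tau/2$, and is thus tame.

\smallskip\noindent\textit{Step 1: a quiet window.}
The ratio $\det S_k/\det S_k^{\psi\psi}$ is the determinant of a Schur complement.
It is nondecreasing, and it is polylog for $k<n$. Let $\rho_k\ge0$ be the increments
of its logarithm. Then $\sum_{k<n}\rho_k\lesssim\log\ell$. For $\sqrt n\le k<n$,
\begin{equation*}
f_k\le\rho_k+\psi_k^t(S_{k-1}^{\psi\psi})^{-1}\psi_k\le\rho_k+k^{-3/4}.
\end{equation*}
Also $v_k^2\le(S_{k-1}^{-1}-S_k^{-1})_{11}$, so that $\sum v_k^2<\infty$.

The interval $[\ell/2,\ell]$ contains of order $\ell^{2/3}$ disjoint windows of length
$9T$. By the pigeonhole principle, on one of them, say $[s_0,s_0+9T]$,
\begin{equation*}
\sum\rho_k\lesssim\ell^{-2/3}\log\ell,\qquad\sum v_k^2\lesssim\ell^{-2/3},\qquad
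\sum(Z_k^2+\pi_k^2)\lesssim T.
\end{equation*}
For the last bound, we used \eqref{EVENT} and the fact that $f_k\le1/2$ on this
window.

Let $\gamma=G(s_0)$. The Cauchy--Schwarz inequality and Lemma \ref{MART} give
$|G-\gamma|\lesssim\ell^{-1/6}$ on the window. We also have
$\sum f_k^2\le\ell^{-5/4}$. Lemma \ref{MART} with $L=\lceil\ell^4\rceil$ then gives
$\sum f_k^2\veps_{k+1}^2\le\ell^{-6/5}$, so that
$\sum\nu_{k+1}^2\lesssim T\ell^{-5/4}$. Since $|\Theta_k|^2\lesssim\ell$, we obtain on
$[s_0+T,s_0+9T]$
\begin{equation}\label{NEGL}
\sum(\Theta_k^t\Upsilon_k)^2=o(T).
\end{equation}

For an integer $i$, let $r_i^2$ be the sum of $Z_k^2+\pi_k^2$ over the times of the
window with $\log k\in[i,i+1)$. By \eqref{TAME1} and the Cauchy--Schwarz inequality,
for $s\in[s_0+T,s_0+9T]$,
\begin{equation*}
|w(s)|+|\bar y(s)|\lesssim\sum_{i\le s}e^{-(s-i)/2}r_i+o(1).
\end{equation*}
Young's inequality shows that $\int(|w|^2+|\bar y|^2)\lesssim T$ on this interval.

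\smallskip\noindent\textit{Step 2: the gain estimate is not small.}
Choose one point in $[s_0+T,s_0+2T]$ and one in $[s_0+8T,s_0+9T]$ at which
$|\bar y|\lesssim1$. By \eqref{LIL}, $|y|^2\lesssim\log\ell$ at these points. Let $T'$
be the distance between them, and let $P=\int|y|^2$ between them.

Put $\xi_k=y_k^t\psi_k/\sqrt k$. By \eqref{AVER}, $\sum\xi_k^2=P+o(1)$. The trace of
\eqref{ITO}, used with $u=y$, gives
\begin{equation*}
|P-\delta T'|\lesssim\sqrt{PT}+\ell^\epsilon\sqrt{1+P}.
\end{equation*}
Hence $P\asymp T$. On the other hand, \eqref{CE} and \eqref{TAME3} give
\begin{equation*}
\xi_k+G_k\bigl(Z_k-w_k^t\psi_k/\sqrt k\bigr)+\Theta_k^t\Upsilon_k\prec1/k.
\end{equation*}
By Step 1 and \eqref{NEGL}, this implies $P\lesssim\gamma^2T+o(T)$. Therefore
$|\gamma|\gtrsim1$, and $[s_0+T,s_0+9T]$ is regular.

\smallskip\noindent\textit{Step 3: the gain estimate is in the stable region.}
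The first equation of \eqref{ODE} reads $dw/ds=w/2-y/G$. Solve it backwards from
$s_0+8T$, where $\gamma w$ is polylog. For $s\in[s_0+2T,s_0+7T]$ we get
\begin{equation*}
|\gamma w(s)|\lesssim\int_s^{s_0+8T}e^{-(t-s)/2}|y(t)|\,dt+o(1).
\end{equation*}
Thus $\int(|y|^2+|\gamma w|^2)\lesssim T$ on this interval. Choose
$s'\in[s_0+2T,s_0+3T]$ and $s''\in[s_0+6T,s_0+7T]$ at which
$|y|+|\gamma w|\lesssim1$. Lemma \ref{WINDOW} applies to $[s',s'']$, and $\bar Y$ is
nonnegative and bounded.

Let $e^*$ be a unit left eigenvector of $F_\gamma$, with eigenvalue $\alpha$. By
\eqref{EMP},
\begin{equation*}
2\operatorname{Re}(\alpha)\,e^*\bar Ye=1+o(1).
\end{equation*}
So $\operatorname{Re}\alpha\gtrsim1$. Together with $|\gamma|\gtrsim1$, this places
$\gamma$ in a compact subset of $\cI$ that does not depend on $n$. Finally,
\eqref{EMP} gives $\tr\bar Y\gtrsim1$, and \eqref{INCR} gives $J(s'')\gtrsim T$. Hence
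$s''$ is good for a slightly larger compact set.
\end{proof}

\subsection{Staying in the stable region}

\begin{lem}\label{STAY}
Almost surely on $\mathcal E$, \eqref{RES1}--\eqref{RES3} hold.
\end{lem}

\begin{proof}
Enlarge $\cK$ to a compact interval of $\cI$ having $\lambda$ in its interior. Let
$s$ be a large good time, $T=s^{1/8}$ and $\gamma=G(s)$. We claim that $s+T$ is good.

If $G$ is frozen at $\gamma$, then in the variables $u'=\bar y-\gamma w$ and $w$ the
system \eqref{ODE} becomes
\begin{equation}\label{TRI}
\frac{du'}{ds}=-F_\gamma u'+\Bigl(\frac I2-F_\gamma\Bigr)m,\qquad
\frac{dw}{ds}=-\frac w2-\frac{u'+m}\gamma.
\end{equation}
This triangular system is exponentially stable, uniformly in $\gamma\in\cK$. So there
are $\epsilon_0,a>0$ such that \eqref{ODE} is exponentially stable with rate $a$ as
long as $|G-\gamma|\le\epsilon_0$.

Follow the path from $s$ until time $s+T$, stopping earlier if tameness or the bound
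$|G-\gamma|\le\epsilon_0$ fails. Before the stopping time the interval is regular, and
\eqref{LIL} gives
\begin{equation}\label{FAST}
|w(t)|+|y(t)|\lesssim e^{-a(t-s)}s^{1/100}+\sqrt{\log s}.
\end{equation}
By \eqref{SLOW}, the increments of $J$, $Q$ and $\cT$ are $\mathcal O(Ts^{1/50})$.
Since $J(s)\ge s^{1/4}$, it follows that $|G-\gamma|\le s^{-1/10}$. By \eqref{SMALL}, a
single step changes $G$ and $\cT$ by $o(1)$. The path is therefore not stopped before
$s+T$.

Lemma \ref{WINDOW} now applies. The Lyapunov operator is uniformly invertible on
$\cK$, so $\bar Y=Y(\gamma)+o(1)$. By \eqref{INCR}, $[J]\asymp T$ and
\begin{equation}\label{DRIFT}
G(s+T)-G(s)=\frac{[Q]-\gamma[J]}{J(s+T)}
=\frac T{J(s+T)}\Bigl(\frac{\delta-\tr Y(\gamma)}{2\gamma}+o(1)\Bigr).
\end{equation}
By Lemma \ref{KEY}, $(\delta-\tr Y(\gamma))/\gamma$ has the sign of $\lambda-\gamma$.
The steps \eqref{DRIFT} tend to zero and point inwards near the ends of $\cK$. Hence
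$G(s+T)\in\cK$. The other conditions for a good time follow from \eqref{FAST},
$[J]\asymp T$ and $[\cT]\lesssim Ts^{1/50}$. This proves the claim.

Starting from a good time given by Lemma \ref{ENTER}, we obtain good times
$s_{i+1}=s_i+s_i^{1/8}$. Along them $J(s_i)\asymp s_i$, so the step sizes
$(s_{i+1}-s_i)/J(s_{i+1})$ have infinite sum. It follows from \eqref{DRIFT} that
$G_k\to\lambda$.

Summing \eqref{INCR} now gives
\begin{equation*}
J_k\sim\frac{\delta}{\lambda^2}\log k,\qquad \cR_k\sim\kappa\log k.
\end{equation*}
The original coordinate $U_n$ has coefficient $b_0$ in $Z_n$, so these limits prove
\eqref{RES2} and the second part of \eqref{RES1}. The first part of \eqref{RES1}
follows from \eqref{TAME1} and \eqref{SMALL}. Finally, the stability of \eqref{ODE} and
\eqref{LIL} give $|w_k|+|y_k|\lesssim\sqrt{\log\log k}$. Together with \eqref{COORD}
and \eqref{TAME3}, this proves \eqref{RES3}.
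\end{proof}

\subsection{Proofs of the almost sure results}
\

\smallskip
\textit{Proof of Theorem \ref{THELS}.} By Lemma \ref{STAY}, it suffices to show that
$\mathcal E$ has probability one. We first recall the argument of \cite{LW}. Put
\begin{equation*}
\eta_{k+1}=\wh\veps_{k+1}-\veps_{k+1}=(1-f_k)\pi_k-f_k\veps_{k+1}.
\end{equation*}
By convexity, $\eta_{k+1}^2\le(1-f_k)\pi_k^2+f_k\veps_{k+1}^2$. By \eqref{FILT},
$\pi_k-Z_k=(1-C(R))\eta_{k+1}$. Summing \eqref{ENERGY} with $t=1$ gives
\begin{align*}
V_n(1)+\sum_{k<n}(1-f_k)\pi_k^2={}&V_0(1)+\sum_{k<n}(\pi_k-Z_k)^2
+\sum_{k<n}f_k\veps_{k+1}^2\\
&+2\sum_{k<n}(f_k\pi_k-Z_k)\veps_{k+1}.
\end{align*}
Let $\ell=\log(n+\tr S_{n-1})$. Assumption $(\mathrm A_3)$ and the two strong laws yield
\begin{equation}\label{BASIC}
\max_{k\le n}V_k(1)+\sum_{k<n}\bigl((1-f_k)(\pi_k^2+Z_k^2)+(\pi_k-Z_k)^2\bigr)\lesssim\ell.
\end{equation}
In particular, $|\wh\theta_k|^2\lesssim\ell$ for $k\le n$.

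We claim that, for infinitely many $n$,
\begin{equation}\label{ONESTEP}
|Z_k|\lesssim\sqrt\ell\,(1+|\psi_k|+|\Upsilon_k|)\qquad\text{for all }k<n.
\end{equation}
If $|G_k|\ge1/2$ for all large $k$, this follows from \eqref{CE}. Otherwise, take $n$
with $|G_n|<1/2$. For $k<n$ we have $|(\wh\theta_n-\theta)^t\Phi_k|^2\le V_n(1)$. The
coefficient of $Z_k$ in this linear form is $G_n-1$, and \eqref{ONESTEP} follows.

Fix such an $n$, and let $Z_k^*=\max_{j\le k}|Z_j|$. By \eqref{BASIC} and
$(\mathrm A_1)$,
\begin{equation*}
|\psi_k|+|\Upsilon_k|\lesssim\ell+Z_{k-1}^*.
\end{equation*}
Call $k<n$ a \emph{record} if $|Z_k|\ge\max(\ell^2,Z_{k-1}^*)$. At a record we have
$|\Phi_k|\lesssim|Z_k|$ and $Z_k^2\le V_k(1)g_k\lesssim\ell g_k$.

Let $d$ be the dimension of $\Phi_k$. The ratio $\det S_k/\det(S_k+\ell^4I)$ is
nondecreasing in $k$. It is at most $1$, and at least of order $\ell^{-4d}$. At a
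record it is multiplied by at least
\begin{equation*}
\frac{1+g_k}{1+|\Phi_k|^2/\ell^4}\gtrsim\ell^3.
\end{equation*}
For large $n$, there are thus at most $2d$ records.

The quantity $\max(\ell^2,Z_k^*)$ increases only at records. By \eqref{ONESTEP}, each
record multiplies it by $\mathcal O(\sqrt\ell)$. Hence $Z_{n-1}^*\lesssim\ell^{d+2}$.
Consequently $\tr S_{n-1}\lesssim n\ell^{2d+4}$, which gives $\ell\lesssim\log n$.

Only $\mathcal O(\ell)$ indices $k<n$ have $f_k>1/2$. So \eqref{BASIC} and
$\nu_{k+1}=\pi_k-\eta_{k+1}$ give $\cT_n\lesssim\ell^{2d+5}$. Thus \eqref{EVENT} holds
along infinitely many $n$. \qed

\medskip
\textit{Proof of Theorem \ref{THRIG}.} Suppose that $\cR_n\lesssim\log n$ along a
subsequence. Along it, $(\mathrm A_1)$ gives $\tr S_{n-1}\lesssim n$. By \eqref{ENERGY}
with $t=0$,
\begin{equation*}
V_n(0)\le V_0(0)+2\cR_n+2\sum_{k<n}f_k\veps_{k+1}^2\lesssim\log n.
\end{equation*}
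The sequence $V_k(0)$ is nondecreasing, so this bounds
$\max_{k\le n}|\wh\theta_k|^2$. It also bounds $\sum_{k<n}\nu_{k+1}^2$, since
$\nu_{k+1}^2\le f_kX_{k+1}^2$. By \eqref{FILT}, $\cT_n\lesssim\log n$. The path
therefore belongs to $\mathcal E$, and Lemmas \ref{ENTER} and \ref{STAY} apply. \qed

\medskip
\textit{Proof of Theorem \ref{THAW}.} For the AW regulator, \eqref{FILT} gives
\begin{equation*}
X_{k+1}-tZ_k=\veps_{k+1}+(1-tC(R))\pi_k.
\end{equation*}
Choose the value of $t$ that attains the minimum in the definition of $\varrho$. Then
$\sum_{k<n}((1-tC(R))\pi_k)^2\le(1-\varrho)\cR_n$. Sum \eqref{ENERGY} and use
$V_n(t)\ge0$ together with the strong laws. We obtain
\begin{equation*}
\sum_{k<n}(\varrho-f_k)\pi_k^2\le\mathcal O\bigl(\log(n+\cR_n)\bigr)+o(\cR_n).
\end{equation*}
On $\{\limsup f_n<\varrho\}$, this implies $\cR_n\lesssim\log n$. Theorem \ref{THRIG}
completes the proof. \qed

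\section{}

\textit{Proof of Theorem \ref{THCLT}.} We keep the notation of Appendix B and set
$F=F_\lambda$ and $u=y-\lambda w$. Almost surely, all intervals far enough out are
regular and $G\to\lambda$. For a small deterministic $a>0$, put
\begin{equation*}
\mu(s)=1+|m(s)|+\int_0^se^{-a(s-t)}|m(t)|\,dt.
\end{equation*}
The expectation of $\mu(s)$ is bounded. The stability of \eqref{ODE} gives
$|w|+|y|\lesssim\mu$.

By \eqref{KU}, $u'=u-m$ solves the first equation of \eqref{TRI} with $\gamma=\lambda$,
up to a forcing term $o(|y|)+o(1)$. We apply variation of constants and the identity
\begin{equation*}
\int_{\log j}^{\log n}e^{-F(\log n-t)}\Bigl(\frac I2-F\Bigr)e^{-t/2}\,dt
=\frac{(j/n)^F}{\sqrt j}-\frac I{\sqrt n}.
\end{equation*}
This gives
\begin{equation*}
u_n=\sum_{j=1}^{n-1}\frac{(j/n)^F}{\sqrt j}\,\omega_j\veps_{j+1}+o\bigl(\mu(\log n)\bigr)\as
\end{equation*}
The remainder tends to zero in probability.

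The sum is a martingale array. By \eqref{LLN} and summation by parts, its conditional
covariance converges to
\begin{equation*}
\int_0^\infty e^{-Ft}e^{-F^tt}\,dt=Y(\lambda).
\end{equation*}
The sum of the fourth moments of its terms is
$\mathcal O(\sum_{j<n}(j/n)^{4a}j^{-2})$, which tends to zero. By the CLT for
martingale arrays \cite{HH}, $u_n$ converges in law to $\mathcal N(0,Y(\lambda))$.

Finally, \eqref{COORD}, \eqref{TAME3} and \eqref{KU} give
\begin{equation*}
\sqrt n\,b_0\Lambda^{1/2}(\wh\vartheta_n-\vartheta)=-K_n+o(1)
=\frac{u_n}\lambda+o\bigl(\mu(\log n)\bigr),
\end{equation*}
and the theorem follows. \qed

\end{document}
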